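\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1pt,topsep=2pt,label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
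\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\large\textbf{A Short Proof of the Lower Bounds on Essential Dimension
for Congruence Covers of Mixed Shimura Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Chen's theorem on fixed points and essential
$p$-dimension for congruence covers of arbitrary mixed Shimura varieties.
A rational function on the cover can be expanded at a rational boundary
component, and its leading exponent defines a valuation that is invariant
under translations. Both the fixed points and the lower bound follow directly
from this valuation. The proof uses Pink's construction of toroidal
compactifications and textbook facts on valuations. It needs no description of
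boundary strata, no local monodromy, no resolution of singularities and no
versality.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F$ be a field containing $\C$ and let $L$ be a finite \'etale
$F$-algebra. The \emph{essential dimension} $\ed_\C(L/F)$ is the least
transcendence degree over $\C$ of a field $F_0$, with
$\C\subset F_0\subset F$, such that $L\cong L_0\otimes_{F_0}F$ for some
$F_0$-algebra $L_0$. For a prime $p$, the \emph{essential $p$-dimension} is
\[
\ed_\C(L/F;p)=\min_{F_1}\ \ed_\C(L\otimes_FF_1/F_1),
\]
where $F_1/F$ ranges over the finite field extensions of degree prime to $p$.
For a finite cover of irreducible complex varieties, one applies these
definitions to the function fields. For a Galois cover one may also ask that
the group action descend. This cannot lower the minimum, so the bounds below
hold under either convention.

Essential dimension was introduced by Buhler and Reichstein \cite{BR97}. Farb,
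Kisin and Wolfson \cite{FKW21,FKW24} showed by arithmetic methods that many
congruence covers of Shimura varieties are \emph{$p$-incompressible}, meaning
that their essential $p$-dimension equals their dimension. Brosnan and
Fakhruddin \cite{BF24} found a geometric approach for locally symmetric
varieties, in which local monodromy at the boundary produces fixed points.
Chen \cite{Che26} extended their bounds to all mixed Shimura varieties. Among
the consequences is the $p$-incompressibility of the cover from level $pd$ to
level $d\geq3$ of the universal principally polarized abelian variety. The
purpose of this paper is to give a simpler proof of Chen's main theorem.

To state it, let $(P,\mX)$ be a mixed Shimura datum in the sense of Pink
\cite{Pin90}, and let $\mX^0$ be a connected component of $\mX$. Let
$(P_1,\mX_1)$ be a rational boundary component with
$\mX^0\subset\mX^+_{(P_1,\mX_1)}$, and let $U_1\subset P_1$ be its subgroup of
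weight $-2$. Write $Z(P)$ for the center of $P$, and $Z_\mX$ for the group of
elements of $Z(P)(\Q)$ that act trivially on $\mX$. Fix $p_f\in P(\Af)$. To an
open compact subgroup $K_f\subset P(\Af)$ we attach
\begin{align*}
\Gamma&=\Stab_{P(\Q)}(\mX^0)\cap p_fK_fp_f^{-1},
 & S&=\Gamma\bs\mX^0,\\
\Gamma_Z&=Z_\mX\cap\Gamma,
 & \Delta&=\Gamma/\Gamma_Z,\\
\Gamma_{ZU_1}&=\bigl(Z_\mX\times U_1(\Q)\bigr)\cap\Gamma,
 & \Gamma_{U_1}&=\Gamma_{ZU_1}/\Gamma_Z.
\end{align*}
The second projection identifies $\Gamma_{U_1}$ with a subgroup of $U_1(\Q)$.
Primed symbols denote the same objects for a second subgroup $K_f'$.

\begin{theorem}[{\cite[Theorem 1.1]{Che26}}]\label{thm:main}
Let $K_f'\unlhd K_f$ be neat open compact subgroups of $P(\Af)$, and put
$A=\Gamma_{U_1}/\Gamma_{U_1}'$. Let $\Sigma$ be a complete $K_f$-admissible
cone decomposition whose toroidal compactification is smooth and projective,
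and let $S_\Sigma$ be the component of this compactification that contains
$S$.
\begin{enumerate}
\item The map $S'\to S$ is a torsor under $\Delta/\Delta'$, and $A$ is a
subgroup of $\Delta/\Delta'$.
\item Let $Y$ be a variety containing $S'$ as a dense open subset. Suppose that
the action of $\Delta/\Delta'$ extends to $Y$, and that $S'\to S$ extends to a
proper morphism $Y\to S_\Sigma$. Then $A$ fixes a point of $Y(\C)$.
\item For every prime $p$ we have $\rank_pA\leq\dim U_1$ and
\[
\ed_\C(S'\to S;p)\geq\rank_pA.
\]
\item Given $K_f$ and $p$, one can choose $K_f'$ so that $\rank_pA=\dim U_1$.
For this choice, $\ed_\C(S'\to S;p)\geq\dim U_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{Che26} works on the base $S$. It determines how a boundary
chart meets each toroidal stratum \cite[5.1, 5.2]{Che26}, compares three
lattices in $U_1$ in order to map a polydisc into $S_\Sigma$, computes the
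local monodromy, and applies the fixed point theorem of \cite{BF24} for
toroidal singularities. It then passes from (2) to (3) by the Riemann existence
theorem, equivariant resolution, the $p$-versality criterion of \cite{DR15} and
the value of the essential $p$-dimension of $(\Z/p\Z)^d$.

Three changes make these steps unnecessary. First, we work on the cover $S'$,
where the lattices do not have to be compared. Second, we let the base point of
the polydisc vary over $\mX^0$. An openness argument then shows that the
resulting map lands in Pink's chart, and all rational functions can be pulled
back along it. Third, we use an invariant valuation in place of a smooth fixed
point, so no equivariant model has to be constructed. The foundational results
of \cite{Pin90} that we use are also used in \cite{Che26}. We assume no result
proved in \cite{Che26} or \cite{BF24}.
\end{remark}

\begin{remark}
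The idea of mapping a punctured polydisc to the variety by means of $U_1$ is
due to \cite{BF24} and, in the mixed case, to \cite{Che26}. It rests on the
toroidal charts of \cite{AMRT10,Pin90}. Lower bounds from fixed points of
abelian groups go back to Reichstein and Youssin \cite{RY00}. The use of
valuations for such bounds is also well established; see Gille and Reichstein
\cite{GR09} and Meyer \cite{Mey12}. Section~\ref{sec:ed} is a self-contained
form of that method. It is close to the argument of Shukla
\cite[Section 7]{Shu26}, who follows a decomposition group through a finite
extension of the base of a generic torsor. For parts (1) and (4) we use
shortened forms of Chen's arguments. Our contribution is the direct
construction of an invariant valuation on $\C(S')$.
\end{remark}

The paper is organized as follows. Section~\ref{sec:ed} bounds essential
dimension by means of a valuation. Section~\ref{sec:fixed} obtains fixed points
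from valuations, and valuations from polydiscs. Section~\ref{sec:basics} states
the facts we need on mixed Shimura varieties. Section~\ref{sec:proof}
constructs the polydisc and proves Theorem~\ref{thm:main}.
Section~\ref{sec:example} illustrates the construction on the universal
elliptic curve.

\section{Essential dimension}\label{sec:ed}

In this section all fields contain $\C$ and all automorphisms are $\C$-linear.

\begin{definition}
A \emph{$\C$-valuation ring} of a field $L$ is a valuation ring $R$ of $L$
that contains $\C$ and has residue field $\C$.
\end{definition}

An automorphism that stabilizes $R$ acts trivially on its residue field. The
intersection of $R$ with a subfield is a $\C$-valuation ring of that subfield.
We use the following standard facts \cite[3.1, 3.2]{EP05}. If $\widetilde L/L$
is a finite Galois extension, then $R$ extends to a valuation ring of
$\widetilde L$, and $\Gal(\widetilde L/L)$ permutes the extensions
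transitively. Their residue fields are algebraic over that of $R$, so they are
again $\C$-valuation rings.

\begin{lemma}\label{lem:trdeg}
Suppose that $H\cong(\Z/p\Z)^d$ acts faithfully on a field $E$ and stabilizes a
$\C$-valuation ring of $E$. Then $\trdeg_\C E\geq d$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation and let $\chi_1,\dots,\chi_d$ be a basis of the
character group of $H$. By the normal basis theorem there are
$f_1,\dots,f_d\in E^\times$ with $g(f_j)=\chi_j(g)f_j$ for all $g\in H$.

Suppose that the $f_j$ satisfy a nonzero polynomial relation over $\C$. Two of
its monomials must have the same value, so $\sum n_jv(f_j)=0$ with integers
$n_j$ not all zero. The value group is torsion-free, so we may assume that $p$
does not divide every $n_j$. Then $H$ acts on $f=\prod f_j^{n_j}$ by a
nontrivial character. This is impossible, because $f$ has a nonzero residue and
$H$ acts trivially on the residue field.
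\end{proof}

\begin{proposition}\label{prop:ed}
Let $L/F$ be a finite Galois extension. If an abelian subgroup
$A\subset\Gal(L/F)$ stabilizes a $\C$-valuation ring $R$ of $L$, then
$\ed_\C(L/F;p)\geq\rank_pA$ for every prime $p$.
\end{proposition}

\begin{proof}
Let $d=\rank_pA$ and choose $H\cong(\Z/p\Z)^d$ in $A$. Suppose that
$[F_1:F]$ is finite and prime to $p$, and that
$L\otimes_FF_1\cong L_0\otimes_{F_0}F_1$ for a subfield $F_0\subset F_1$ and an
$F_0$-algebra $L_0$. We must show that $\trdeg_\C F_0\geq d$.

Take a finite Galois extension $\widetilde L/F$ containing $L$ and a copy of
$F_1$, and extend $R$ to a valuation ring $\widetilde R$ of $\widetilde L$.
Any lift to $\widetilde L$ of an element of $H$ carries $\widetilde R$ to an
extension of $R$. After composing with an element of $\Gal(\widetilde L/L)$, we
get a lift that stabilizes $\widetilde R$. The lifts that stabilize
$\widetilde R$ thus form a group mapping onto $H$. A Sylow $p$-subgroup
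$\widetilde H$ of this group also maps onto $H$.

The number of $F$-embeddings $F_1\to\widetilde L$ is prime to $p$, so
$\widetilde H$ fixes one of them. Use it to regard $F_1$ as a subfield of
$\widetilde L$. We obtain $\widetilde H$-equivariant bijections between sets of
algebra homomorphisms
\[
\Hom_F(L,\widetilde L)\cong\Hom_{F_1}(L\otimes_FF_1,\widetilde L)
\cong\Hom_{F_0}(L_0,\widetilde L).
\]
Every map on the left has image $L$. The images of the maps on the right
generate an $\widetilde H$-stable subfield $E$, which is finite over $F_0$. An
element of $\widetilde H$ is trivial on $E$ exactly when it acts trivially on
these sets, that is, exactly when it is trivial on $L$. Hence $H$ acts
faithfully on $E$. It stabilizes $\widetilde R\cap E$, so
Lemma~\ref{lem:trdeg} gives $\trdeg_\C F_0=\trdeg_\C E\geq d$.
\end{proof}

\section{Fixed points and valuations}\label{sec:fixed}

\begin{lemma}\label{lem:fixed}
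Let a group $A$ act on a complete irreducible complex variety $Y$. If $A$
stabilizes a $\C$-valuation ring $R$ of $\C(Y)$, then it fixes a point of
$Y(\C)$.
\end{lemma}

\begin{proof}
By the valuative criterion of properness, the generic point
$\Spec\C(Y)\to Y$ extends uniquely to a morphism $\Spec R\to Y$. Uniqueness
makes this morphism equivariant. Its restriction to the closed point is a fixed
$\C$-point.
\end{proof}

Our valuations will come from Taylor expansions. Let $\D\subset\C$ be the open
unit disc and let $\D^*=\D\setminus\{0\}$.

\begin{lemma}\label{lem:valuation}
Let a group $A$ act on a complex variety $X$ that is Zariski open in an
irreducible variety $\overline X$; the action need not extend to $\overline X$.
Let $N$ be a connected complex manifold and let
$\Phi\colon\D^r\times N\to\overline X$ be holomorphic. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi\bigl((\D^*)^r\times N\bigr)$ is a Zariski dense subset of $X$;
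\item for each $a\in A$ there is $\zeta\in\C^r$, with all $|\zeta_k|=1$, such
that $a\cdot\Phi(q,x)=\Phi(\zeta q,x)$ on $(\D^*)^r\times N$, where
$\zeta q=(\zeta_1q_1,\dots,\zeta_rq_r)$.
\end{enumerate}
Then $A$ stabilizes a $\C$-valuation ring of $\C(X)$.
\end{lemma}

\begin{proof}
By (a), the preimage under $\Phi$ of a proper closed subvariety is a proper
analytic subset of a connected manifold, so it is nowhere dense. Rational
functions therefore pull back to meromorphic functions. Choose local
coordinates $t=(t_1,\dots,t_n)$ centered at a point $x_0\in N$. Taking germs at
$(0,x_0)$ gives an embedding of fields
\[
\Phi^*\colon\C(X)\hookrightarrow\Frac\C[[q,t]].
\]

For a nonzero power series $f$, let $v(f)\in\Z^{r+n}$ be the lexicographically
least exponent that occurs in $f$. This extends to a valuation of the fraction
field. If two series $f,g$ have the same value, then $v(f-cg)>v(g)$ for some
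$c\in\C$, so the residue field is $\C$. The substitution $q\mapsto\zeta q$
multiplies each coefficient by a nonzero constant, so it preserves $v$. By (b)
we have $\Phi^*(f\circ a)(q,t)=(\Phi^*f)(\zeta q,t)$ for $f\in\C(X)$. Hence the
valuation $v\circ\Phi^*$ is $A$-invariant.
\end{proof}

\section{Basics on mixed Shimura varieties}\label{sec:basics}

Apart from Lemma~\ref{lem:stabilizer}, this section only recalls definitions
and foundational results from \cite{Pin90}. We follow the sign conventions of
the survey in \cite[Section 4]{Che26}.

\subsection{Mixed Shimura data}

A mixed Shimura datum consists of a connected linear algebraic $\Q$-group $P$,
a normal subgroup $U$ of $P$ contained in the unipotent radical $W$, a complex
manifold $\mX$ homogeneous under $P(\R)U(\C)$, and an equivariant map
$x\mapsto h_x\in\Hom(\mathbb S_\C,P_\C)$. Here $\mathbb S$ is the Deligne
torus. Put $G=P/W$ and $V=W/U$. We need the following parts of the axioms
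\cite[2.1]{Pin90}.
\begin{enumerate}[label=(A\arabic*)]
\item The weight cocharacter of $h_x$ splits the filtration
$\Lie U\subset\Lie W\subset\Lie P$ over $\C$, with weights $-2,-1,0$. In
particular $U$ and $V$ are vector groups.
\item Conjugation by $h_x(i)$ induces a Cartan involution of
$G^{\mathrm{ad}}_\R$.
\item The connected center $Z(G)^0$ acts on $U$ and $V$ through an almost
direct product of a $\Q$-split torus and a $\Q$-torus with compact group of
real points.
\end{enumerate}
Every arithmetic subgroup of a torus as in (A3) is finite.

\subsection{Mixed Shimura varieties}\label{subsec:varieties}

The space $M^{K_f}=P(\Q)\bs\mX\times P(\Af)/K_f$ is canonically a normal
quasi-projective variety. The maps between these varieties given by change of
level and by right translation are algebraic \cite[9.24]{Pin90}. The map
$x\mapsto[x,p_f]$ identifies $S=\Gamma\bs\mX^0$ with a connected component of
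$M^{K_f}$, and the image of $\Gamma$ in $\mathrm{Aut}(\mX^0)$ acts properly
discontinuously \cite[3.2, 3.3]{Pin90}.

The group $\Gamma$ is arithmetic, so it preserves a lattice in every
$\Q$-representation of $P$. If $K_f$ is neat, then so are its open subgroups,
and the image of $\Gamma$ in every such representation is torsion-free
\cite[Chapter 0]{Pin90}.

\begin{lemma}\label{lem:stabilizer}
If $K_f$ is neat, then $\Delta$ acts freely on $\mX^0$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ fix $x$. Then $\gamma$ commutes with $h_x$. By (A2), its
image in $G^{\mathrm{ad}}(\R)$ lies in a compact subgroup. This image also lies
in the discrete image of $\Gamma$, so it has finite order. Hence a positive
power $\gamma^n$ maps into $Z(G)^0$. By (A3), after replacing $n$ by a multiple,
$\gamma^n$ acts trivially on $\Lie U$, $\Lie V$ and $\Lie G$. It preserves the
splitting in (A1), so it acts trivially on $\Lie P$. By neatness $\gamma$ does
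too, and thus $\gamma$ is central in the connected group $P$. A central element
that fixes one point of the homogeneous space $\mX$ fixes all points.
Therefore $\gamma\in\Gamma_Z$.
\end{proof}

\subsection{Rational boundary components}\label{subsec:boundary}

A rational boundary component $(P_1,\mX_1)$ is itself a mixed Shimura datum,
and $P_1\subset P$. We write its vector group $U_1$ additively. Since a
cocharacter of $P_{1,\C}$ acts on $U_1$ with weight $-2$, we have
$Z(P)\cap U_1=1$. So $Z(P)\times U_1$ is a closed subgroup of $P$. Let
\[
\im\colon U_1(\C)=U_1(\R)\oplus iU_1(\R)\longrightarrow iU_1(\R)
\]
be the projection. (The target is written $U_1(\R)(-1)$ in \cite{Pin90}.)

When $\mX^0\subset\mX^+_{(P_1,\mX_1)}$, the following hold
\cite[4.11--4.15]{Pin90}. The manifold $\mX^0$ is embedded as an open subset of
a connected component $\mX_1^0$ of $\mX_1$. The two components have the same
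stabilizer in $P_1(\R)$. This stabilizer contains $U_1(\R)$, and the embedding
is equivariant for it. The group $U_1(\C)$ acts holomorphically on $\mX_1^0$.
There are a map $\im\colon\mX_1^0\to iU_1(\R)$ and a nonempty open convex cone
$C\subset iU_1(\R)$, possibly the whole space, such that
\begin{equation}\label{eq:cone}
\mX^0=\im^{-1}(C),\qquad
\im(u\cdot x)=\im(u)+\im(x)\quad\text{for }u\in U_1(\C).
\end{equation}

\subsection{Toroidal compactifications}\label{subsec:toroidal}

Let $K_f$ be neat. There is a complete $K_f$-admissible cone decomposition
$\Sigma$ for which $S_\Sigma$ is a smooth projective variety containing $S$ as
a Zariski open subvariety \cite[9.21, 9.24, 9.25]{Pin90}. We recall one chart
from the construction of $S_\Sigma$.

Put $\Gamma_1=\Gamma\cap P_1(\Q)$ and
\[
\mU=\Gamma_1\bs\mX^0\ \subset\ S_1=\Gamma_1\bs\mX_1^0 .
\]
The action of $U_1(\C)$ makes $S_1$ a holomorphic principal bundle under a
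torus $T=\Omega\bs U_1(\C)$, where $\Omega$ is a lattice in $U_1(\Q)$
\cite[3.13 and Chapter 6]{Pin90}. It will not matter which lattice this is.
The cocharacter group of $T$ is $(2\pi i)^{-1}\Omega\subset iU_1(\R)$, where
$\lambda$ corresponds to $q\mapsto(\log q)\lambda\bmod\Omega$. Thus, for every
character $\chi$ of $T$,
\begin{equation}\label{eq:log}
\log|\chi(t)|=\langle\chi,\im t\rangle\qquad(t\in T).
\end{equation}

The decomposition $\Sigma$ includes a fan $\Sigma_1=\Sigma(\mX^0,P_1,p_f)$ of
strongly convex rational polyhedral cones in $iU_1(\R)$. Since $\Sigma$ is
complete, the union of these cones contains $-C$, and it is contained in the
closure $-\overline C$. The relative torus embedding $(S_1)_{\Sigma_1}$ is the
union of its open subsets $T_\sigma\times^TS_1$ for $\sigma\in\Sigma_1$. Here
$T_\sigma$ is the affine toric variety whose coordinate ring is spanned by the
characters that are nonnegative on $\sigma$.

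Pink defines $\overline\mU$ to be \emph{the interior of the closure} of $\mU$
in $(S_1)_{\Sigma_1}$, and constructs the toroidal compactification as a
quotient of a disjoint union of such spaces \cite[6.13, 6.22--6.24]{Pin90}. By
construction, then, the projection $\mU\to S$ extends to a holomorphic map
\[
\beta\colon\overline\mU\longrightarrow S_\Sigma .
\]
We use only this definition of $\overline\mU$. We do not use the description of
its strata given in \cite[6.13]{Pin90} and \cite[5.2]{Che26}.

\section{Proof of the main theorem}\label{sec:proof}

Put $r=\dim U_1$.

\subsection{A polydisc at the boundary}

\begin{lemma}\label{lem:polydisc}
Let $K_f$ and $\Sigma$ be as in Subsection~\ref{subsec:toroidal}. There are an
$\R$-basis $\lambda_1,\dots,\lambda_r$ of $iU_1(\R)$ and a holomorphic map
$\Phi\colon\D^r\times\mX^0\to S_\Sigma$ such that
\begin{equation}\label{eq:Phi}
\Phi(q,x)=\Bigl[\Bigl(\sum_{k=1}^r(\log q_k)\lambda_k\Bigr)\cdot x\Bigr]
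\in\Gamma\bs\mX^0
\end{equation}
for all $q\in(\D^*)^r$, all $x\in\mX^0$ and all choices of the logarithms.
\end{lemma}

\begin{proof}
The countably many cones of $\Sigma_1$ cover the open set $-C$, so one of them,
$\sigma$, has dimension $r$. Let $\chi_1,\dots,\chi_m$ be nontrivial characters
that generate the monoid of characters nonnegative on $\sigma$. Consider the
open set
\[
B=\{t\in T_\sigma:\ |\chi_j(t)|<1\text{ for all }j\}.
\]
If $t\in B\cap T$, then $\im t\in-\sigma\subset\overline C$ by \eqref{eq:log}.
As $C$ is an open convex cone, $\overline C+C\subset C$. So, by
\eqref{eq:cone}, every lift of $t$ to $U_1(\C)$ maps $\mX^0$ into itself. In
particular $t\cdot\mU\subset\mU$.

The quotient map $\mu\colon T_\sigma\times S_1\to T_\sigma\times^TS_1$ extends
the action of $T$ on $S_1$. It is holomorphic, and it is open because it is the
quotient by a group action. It sends the dense subset $(B\cap T)\times\mU$ of
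$B\times\mU$ into $\mU$. Hence $\mu(B\times\mU)$ is an open set contained in
the closure of $\mU$. By the definition of $\overline\mU$,
\[
\mu(B\times\mU)\subset\overline\mU .
\]

Choose linearly independent cocharacters $\lambda_1,\dots,\lambda_r$ in the
interior of $\sigma$, and define $\lambda\colon(\C^\times)^r\to T$ by
$\lambda(q)=\prod_k\lambda_k(q_k)$. Then
$\chi_j(\lambda(q))=\prod_kq_k^{\langle\chi_j,\lambda_k\rangle}$, and all the
exponents are positive integers. So $\lambda$ extends to a morphism
$\C^r\to T_\sigma$ that sends $\D^r$ into $B$. The map
\[
\Phi(q,x)=\beta\bigl(\mu(\lambda(q),\Gamma_1x)\bigr)
\]
is therefore defined and holomorphic on $\D^r\times\mX^0$, and it satisfies
\eqref{eq:Phi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \textup{(1)}]
The subgroup $\Gamma'$ is normal of finite index in $\Gamma$, and
$\Gamma'\cap\Gamma_Z=\Gamma_Z'$. So $\Delta'$ is a normal subgroup of finite
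index in $\Delta$. By Subsection~\ref{subsec:varieties} and
Lemma~\ref{lem:stabilizer}, $\Delta$ acts freely and properly discontinuously
on $\mX^0$. Hence $S'\to S$ is an unramified Galois covering of connected
complex manifolds, with group $\Delta/\Delta'$. This map is algebraic. So is
the action of each $\gamma\in\Gamma$ on $S'$, since it is right translation by
$p_f^{-1}\gamma^{-1}p_f\in K_f$. Thus $S'\to S$ is \'etale and surjective, and
$(\Delta/\Delta')\times S'\to S'\times_SS'$ is \'etale and bijective, hence an
isomorphism. This is the torsor property.

Finally, $\Gamma_Z\subset\Gamma_{ZU_1}$ gives
$\Gamma_{ZU_1}\cap\Gamma_Z\Gamma'=\Gamma_Z\Gamma'_{ZU_1}$. So
$\Gamma_{U_1}\cap\Delta'=\Gamma'_{U_1}$, and $A$ embeds in $\Delta/\Delta'$.
\end{proof}

\begin{proof}[Proof of \textup{(2)} and of the lower bound in \textup{(3)}]
Choose any smooth projective toroidal compactification $S'_{\Sigma'}$ of $S'$,
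and apply Lemma~\ref{lem:polydisc} \emph{at level $K_f'$}. We check that the
resulting map $\Phi\colon\D^r\times\mX^0\to S'_{\Sigma'}$ satisfies the
hypotheses of Lemma~\ref{lem:valuation}, with $X=S'$.

For fixed $q\in(\D^*)^r$, formula \eqref{eq:Phi} shows that
$x\mapsto\Phi(q,x)$ is an open map from $\mX^0$ to $S'$. This gives (a). An
element $a\in A$ is represented by some $zu\in\Gamma_{ZU_1}$, with $z\in Z_\mX$
and $u\in U_1(\Q)$, so it acts on $S'$ by $[y]\mapsto[u\cdot y]$. Write
$u=\sum_ki\theta_k\lambda_k$ with $\theta_k\in\R$. By \eqref{eq:Phi},
\[
a\cdot\Phi(q,x)
=\Bigl[\Bigl(\sum_k(\log q_k+i\theta_k)\lambda_k\Bigr)\cdot x\Bigr]
=\Phi(e^{i\theta_1}q_1,\dots,e^{i\theta_r}q_r,x).
\]
This gives (b). Hence $A$ stabilizes a $\C$-valuation ring of $\C(S')$.

A variety $Y$ as in (2) is irreducible with function field $\C(S')$. It is
complete, because it is proper over the projective variety $S_\Sigma$. So
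Lemma~\ref{lem:fixed} proves (2). By (1), the extension $\C(S')/\C(S)$ is
Galois and its group contains the abelian group $A$. So
Proposition~\ref{prop:ed} gives $\ed_\C(S'\to S;p)\geq\rank_pA$.
\end{proof}

\begin{proof}[Proof of the rest of \textup{(3)} and of \textup{(4)}]
Let $J=Z(P)(\Af)\times U_1(\Af)$, a closed subgroup of $P(\Af)$, and let
$\pr\colon J\to U_1(\Af)$ be the projection. We have
\[
U_1(\Q)\cap p_fK_fp_f^{-1}\ \subset\ \Gamma_{U_1}\ \subset\
U_1(\Q)\cap\pr(J\cap p_fK_fp_f^{-1}).
\]
Each outer group is the intersection of $U_1(\Q)$ with an open compact subgroup
of $U_1(\Af)$, and so is a lattice. Thus $\Gamma_{U_1}\cong\Z^r$, and
$\rank_pA\leq r$.

The subgroup $\Lambda=(p\Gamma_{U_1})\otimes\widehat\Z$ is open in $U_1(\Af)$
and meets $U_1(\Q)$ in $p\Gamma_{U_1}$. The open normal subgroups of the
profinite group $K_f$ form a basis of neighborhoods of $1$. So one of them,
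$K_f'$, satisfies $J\cap p_fK_f'p_f^{-1}\subset\pr^{-1}(\Lambda)$. It is neat,
and $\Gamma'_{U_1}\subset p\Gamma_{U_1}$. Then $A$ maps onto
$\Gamma_{U_1}/p\Gamma_{U_1}\cong(\Z/p\Z)^r$, so $\rank_pA=r$. The last
assertion of (4) now follows from (3).
\end{proof}

\section{An example}\label{sec:example}

Take $P=\mathbb G_a^2\rtimes GL_2$, with principal levels $d\geq3$ and $pd$.
Then $S$ and $S'$ are universal elliptic curves over modular curves. The
boundary data at the cusp are computed in \cite[7.2]{Che26}; we change the sign
of the coordinates used there. The group $U_1(\C)=\C^2$ acts by translation on
$\mX_1^0=\C^2$, and
\[
\mX^0=\{(\tau,z):\operatorname{Im}\tau>0\},\qquad
\Gamma_{U_1}=d\Z^2,\qquad\Gamma'_{U_1}=pd\Z^2 .
\]
At level $pd$, one can take $T_\sigma=\C^2$ with coordinates
\[
\chi_1=e^{2\pi i(\tau-z)/(pd)},\qquad\chi_2=e^{2\pi iz/(pd)} .
\]
The set $B$ of Lemma~\ref{lem:polydisc} is the unit bidisc. Its intersection
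with $T$ consists of the translations with
$0<\operatorname{Im}z<\operatorname{Im}\tau$, and these visibly map $\mX^0$
into itself. The group $A\cong(\Z/p\Z)^2$ multiplies $\chi_1$ and $\chi_2$ by
$p$-th roots of unity, so it preserves leading exponents.
Theorem~\ref{thm:main} gives $\ed_\C(S'\to S;p)=2=\dim S$.

\end{document}
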